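\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mC}{\mathcal C}
\newcommand{\tL}{\tilde L}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem*{thms}{Main result (informal)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transforms for orthogonal expansions]{A short proof of the dimension-free $L^p$ estimates for Riesz transforms of orthogonal expansions}
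\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nearest-point argument in Hilbert space is used to reprove Wr\'obel's dimension-free $L^p$ bound, $1<p<\infty$, for vectors of Riesz transforms associated with orthogonal expansions. The constant $24(1+\sqrt K)(p^*-1)$, where $p^*=\max(p,p/(p-1))$ and $K$ depends on the expansion, improves to $2(p^*-1)$. The argument is a vector-valued form of the recent obstacle method. It needs no Bellman function, bilinear embedding, or interpolation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf R}=\nabla(-\Delta)^{-1/2}$ be the vector of Riesz transforms on $\R^d$. By a theorem of E.~M.~Stein \cite{St},
\begin{equation}\label{eq:stein}
\|{\bf R}f\|_{L^p(\R^d)}\le C_p\|f\|_{L^p(\R^d)},\qquad 1<p<\infty,
\end{equation}
with one constant for all $d$. Ba\~nuelos and Wang \cite{BW} showed that $C_p=2(p^*-1)$ is admissible, where $p^*=\max(p,p/(p-1))$. Arcozzi \cite{Arc} obtained the same constant for the Gaussian measure.

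Wr\'obel \cite{Wr} extended \eqref{eq:stein} to the orthogonal expansions of Nowak and Stempak \cite{NS}. Here $\R^d$ gives way to a product $(X,\mu)$ of weighted intervals, and
$$
\delta_i=p_i(x_i)\pd_{x_i}+q_i(x_i),\qquad L=\sum_{i=1}^d(\delta_i^*\delta_i+a_i),\qquad R_i=\delta_iL^{-1/2},
$$
with constants $a_i\ge0$. Apart from technical conditions, he assumes that the commutators $v_i=[\delta_i,\delta_i^*]$ are non-negative and that the potential term $r$ of $L$ satisfies $\sum_iq_i^2\le Kr$. He then bounds the $L^p$ norm of ${\bf R}=(R_1,\ldots,R_d)$ by $24(1+\sqrt K)(p^*-1)$. Our aim is a simpler proof of this theorem. For $L$ with trivial kernel it gives the following.

\begin{thms}
If $r\ge0$ and $v_1,\ldots,v_d\ge0$, then
$$
\|{\bf R}f\|_{L^p(X,\mu)}\le2(p^*-1)\|f\|_{L^p(X,\mu)},\qquad1<p<\infty.
$$
\end{thms}

The precise version is Theorem \ref{thm:main}. Its hypotheses follow from those of \cite{Wr}, and it allows $L$ to have a kernel.

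The proof in \cite{Wr} follows Dragi\v cevi\'c and Volberg \cite{DV} and Carbonaro and Dragi\v cevi\'c \cite{CD}. It writes $\sk{{\bf R}f}{\bf g}$ as a space-time integral and estimates this integral by a bilinear embedding theorem. The embedding rests in turn on quantitative convexity properties of a mollified Nazarov--Treil Bellman function. See \cite{Ku} for a later use of this scheme, and \cite{BBC} for a martingale approach to related operators.

We start instead from an idea of Ouyang, Spector, and Stockdale \cite{OSS}, who proved a dimension-free weak type $(1,1)$ bound on $\R^d$. By solving an obstacle problem, they split a function into a bounded part and $(-\Delta)^{1/2}u$. The Riesz transform of the second part is $\nabla u$, which vanishes almost everywhere on $\{u=0\}$. The work closest to ours is that of Chen, Jiang, Li, and Li \cite{CJLL}. They construct this splitting for scalar sub-Markovian semigroups, after a positive shift of the generator that we also use, and deduce $L^p$ bounds for $1<p\le2$. Further applications appear in \cite{GM,Ou} and in \cite{CCLZ}, where duality is also used to reach large exponents.

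Our argument departs from \cite{CJLL} in three places.
\begin{enumerate}
\item The bounded part $g$ is defined directly, as a nearest point to $f$ in a convex set. Comparing $g$ with its image under the semigroup gives $\|g\|_2^2\le\sk fg_{L^2}$, which is all we need. There is no penalized equation, comparison principle, or $L^1$ estimate.
\item This construction does not use positivity, so it works for vector-valued functions. It therefore applies to the adjoint ${\bf R}^*$, which settles $p>2$.
\item We estimate $\int\min(|{\bf R}f|,\tau)^2$ in place of the distribution function. One integration in $\tau$ then gives the constant, with no loss as $p\to2$.
\end{enumerate}
The tools themselves are classical. Projection in an energy norm is a standard description of partial balayage \cite{GS}. Testing a variational inequality with an operator that preserves the convex set goes back to Brezis and Stampacchia \cite{BS}. The use of a second semigroup, acting on vector fields, is familiar from Bakry's work \cite{Ba}. The proof below relies on none of these papers: it uses only calculus, the spectral theorem, and basic facts on Hilbert spaces and distributions.

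\medskip
{\bf Notations.} We put $\N=\{0,1,2,\ldots\}$. Functions take values in $\R$ or $\R^N$. The Euclidean norm and inner product are $|\cdot|$ and $\sk{\cdot}{\cdot}$. For scalar and vector functions alike, $\|f\|_p$ is the norm of $|f|$ in $L^p=L^p(X,\mu)$, and $\sk fg_{L^2}=\int_X\sk fg\,d\mu$. Finally, $y_+=\max(y,0)$.

\section{Preliminaries}\label{sec:prelim}

We recall the setting of \cite[Section 2]{Wr}. For $i=1,\ldots,d$, let $X_i\subseteq\R$ be an open interval, possibly unbounded, with the measure $d\mu_i=w_i\,dx_i$. Let $X=X_1\times\cdots\times X_d$ and $\mu=\mu_1\otimes\cdots\otimes\mu_d$. The functions $w_i,p_i,q_i$ are smooth on $X_i$, with $w_i>0$ and $p_i$ nowhere zero, and $a_i\ge0$ are constants. Set
$$
\delta_iu=p_i\pd_{x_i}u+q_iu,\qquad\delta_i^*u=-w_i^{-1}\pd_{x_i}(p_iw_iu)+q_iu,
$$
and $L_i=\delta_i^*\delta_i+a_i$, $L=\sum_iL_i$. Then
$$
L=\tL+r,\qquad\tL u=-\sum_{i=1}^dw_i^{-1}\pd_{x_i}(p_i^2w_i\,\pd_{x_i}u),
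$$
where $r=\sum_i\big(a_i+q_i^2-(p_iq_iw_i)'/w_i\big)$. The commutator $\delta_i\delta_i^*-\delta_i^*\delta_i$ is multiplication by a function $v_i$. The two main hypotheses of \cite{Wr} are
\begin{gather}
v_i\ge0,\qquad i=1,\ldots,d,\tag{A1}\label{A1}\\
\sum_{i=1}^dq_i^2\le Kr\quad\text{for some constant }K\ge0.\tag{A2}\label{A2}
\end{gather}
Of \eqref{A2} we keep only the consequence
\begin{equation}
r\ge0.\tag{A2$'$}\label{A2p}
\end{equation}
This is clear for $K>0$. For $K=0$ all the $q_i$ vanish, so $r=\sum_ia_i\ge0$.

Each $L^2(X_i,\mu_i)$ is assumed to have an orthonormal basis $\{\f^i_n\}_{n\in\N}$ of smooth functions with $L_i\f_n^i=\la_n^i\f_n^i$, where $0\le\la_0^i<\la_1^i<\cdots\to\infty$. For $k\in\N^d$ write
$$
\f_k=\f^1_{k_1}\otimes\cdots\otimes\f^d_{k_d},\qquad\la_k=\la^1_{k_1}+\cdots+\la^d_{k_d},
$$
and let $\mD=\lin\{\f_k\colon k\in\N^d\}$ and $\mD_i=\delta_i[\mD]$. There are three technical hypotheses. For all $i$ and all $n,m\in\N$,
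\begin{gather}
\sk{\delta_i\f_n^i}{\delta_i\f_m^i}_{L^2(\mu_i)}=\sk{\delta_i^*\delta_i\f_n^i}{\f_m^i}_{L^2(\mu_i)},\tag{T1}\label{T1}\\
p_i^2w_i\,(\f_n^i)'\to0\ \text{ and }\ p_i^2w_i\,(\delta_i\f_n^i)'\to0\ \text{ at both ends of }X_i,\tag{T2$'$}\label{T2}\\
\mD\text{ and }\mD_i\text{ are dense subspaces of }L^p\text{ for }1\le p<\infty.\tag{T3}\label{T3}
\end{gather}
Condition (T2) of \cite{Wr} is stronger than \eqref{T2}: it asks for the same limits after multiplication by $1+|\f_n^i|^{s_1}+|\delta_i\f_n^i|^{s_2}$, for all $s_1,s_2>0$.

By \eqref{T1}, for fixed $i$ the functions $\delta_i\f_k$ are pairwise orthogonal, and
\begin{equation}\label{eq:norms}
\|\delta_i\f_k\|_2^2=\la^i_{k_i}-a_i,\qquad\text{so that}\qquad\sum_{i=1}^d\|\delta_i\f_k\|_2^2\le\la_k.
\end{equation}
By \eqref{T3} the non-zero ones form an orthogonal basis of $L^2$. Put $M_i=L+v_i$. As $M_i\delta_i=\delta_iL$ on smooth functions, we have $M_i\delta_i\f_k=\la_k\delta_i\f_k$. We regard $L$ and $M_i$ as the non-negative self-adjoint operators that are diagonal in the bases $\{\f_k\}$ and $\{\delta_i\f_k\}$, respectively. On $L^2(X;\R^d)$ we let ${\bf M}=M_1\oplus\cdots\oplus M_d$.

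For $f\in L^2$ define
$$
\Pi f=\sum_{\la_k>0}\sk f{\f_k}_{L^2}\f_k,\qquad R_if=\sum_{\la_k>0}\la_k^{-1/2}\sk f{\f_k}_{L^2}\,\delta_i\f_k,
$$
and ${\bf R}f=(R_1f,\ldots,R_df)$. The operator $I-\Pi$ is either zero or the projection onto $\f_{(0,\ldots,0)}$. Hence, by \eqref{T3}, $\Pi$ is bounded on $L^p$ for $1<p<\infty$.

\section{General results for Riesz transforms}\label{sec:general}

Throughout this section \eqref{A1}, \eqref{A2p}, \eqref{T1}, \eqref{T2}, and \eqref{T3} are assumed.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $c_p=\big(2(p^*-1)\big)^{1-1/p^*}$. Then ${\bf R}$ extends from $L^2\cap L^p$ to $L^p$, and
$$
\|{\bf R}f\|_p\le c_p\|\Pi f\|_p,\qquad f\in L^p.
$$
\end{thm}

\begin{remark}
Since $c_p\le2(p^*-1)\le24(1+\sqrt K)(p^*-1)$, this contains the main theorem of \cite{Wr}.
\end{remark}

Let $S$ be a self-adjoint operator on $L^2(X;\R^N)$ with $S\ge cI$ for some $c>0$, and let $T\colon L^2(X;\R^N)\to L^2(X;\R^{N'})$ be a linear contraction. We call the pair $(S,T)$ \emph{admissible} if, for every $h\in L^2(X;\R^N)$,
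\begin{enumerate}
\item[(a)] $|h|\le1$ a.e.\ implies $|e^{-tS}h|\le1$ a.e., for all $t>0$;
\item[(b)] $Th=0$ a.e.\ on the set $\{S^{-1}h=0\}$.
\end{enumerate}
Theorem \ref{thm:main} comes from two facts: the Riesz transform and its adjoint each belong to such a pair, and admissibility implies an $L^p$ bound for $p<2$.

To make the generators invertible, fix $\eps>0$ and set
$$
T_if=\sum_{k\in\N^d}(\la_k+\eps)^{-1/2}\sk f{\f_k}_{L^2}\,\delta_i\f_k,\qquad{\bf R}_\eps f=(T_1f,\ldots,T_df).
$$
By \eqref{eq:norms}, ${\bf R}_\eps$ is a contraction on $L^2$. So is its adjoint, ${\bf R}_\eps^*{\bf h}=\sum_iT_i^*h_i$.

\begin{prop}\label{prop:adm}
The pairs $\big((L+\eps)^{1/2},{\bf R}_\eps\big)$ and $\big(({\bf M}+\eps)^{1/2},{\bf R}_\eps^*\big)$ are admissible.
\end{prop}

\begin{proof}
\emph{Property} (a). Let $(H,\mE)$ be either $(L,\mD)$ or $({\bf M},\mD_1\times\cdots\times\mD_d)$, and let $S=(H+\eps)^{1/2}$. On $\mE$ we have $H=\tL+V$, where $V$ is a diagonal matrix with entries $r$ or $r+v_i$. These entries are non-negative by \eqref{A1} and \eqref{A2p}.

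Take a smooth $\phi$ on $\R$ that vanishes on $(-\infty,1]$, with $\phi''>0$ on $(1,2)$ and $\phi''=0$ elsewhere. Put $\Phi(z)=\phi(|z|)$. Then $\Phi$ is smooth, convex, and non-negative, and it vanishes exactly where $|z|\le1$. Its gradient and Hessian are bounded, and $\nabla\Phi(z)$ is a non-negative multiple of $z$. In particular $|\nabla\Phi(z)|\le C|z|$, so $u\mapsto\int_X\Phi(u)\,d\mu$ is continuous on $L^2$ and at most $C\|u\|_2^2$.

For $u\in\mE$ the chain rule gives
$$
\tL[\Phi(u)]=\sk{\nabla\Phi(u)}{\tL u}-\sum_{i=1}^dp_i^2\sk{\Hess\Phi(u)\,\pd_{x_i}u}{\pd_{x_i}u}\le\sk{\nabla\Phi(u)}{Hu}.
$$
Integrate over a compact box in $X$. The left side becomes a sum of $2d$ integrals over faces. Since $\nabla\Phi$ is bounded, the contribution of a face $x_i=s$ is at most a constant times
$$
\Big[p_i^2w_i\int|\pd_{x_i}u|\prod_{j\ne i}d\mu_j\Big]_{x_i=s}.
$$
Each component of $u$ is a finite sum of tensor products of functions $\f_n^j$ and $\delta_j\f_n^j$, and these lie in $L^1(\mu_j)$ by \eqref{T3}. So by \eqref{T2} the face terms tend to $0$ as the box increases to $X$. The right side is integrable on $X$, and we conclude that
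\begin{equation}\label{eq:accr}
\sk{\nabla\Phi(u)}{Hu}_{L^2}\ge0,\qquad u\in\mE.
\end{equation}

Now let $h\in\mE$. The curve $u_t=e^{-tS}h$ stays in a finite-dimensional subspace of $\mE$, and $\pd_t^2u_t=(H+\eps)u_t$. By \eqref{eq:accr}, the function $m(t)=\int_X\Phi(u_t)\,d\mu$ satisfies
$$
m''(t)=\sk{\Hess\Phi(u_t)\,\pd_tu_t}{\pd_tu_t}_{L^2}+\sk{\nabla\Phi(u_t)}{(H+\eps)u_t}_{L^2}\ge0.
$$
Being convex and bounded on $[0,\infty)$, it is non-increasing. Thus
$$
\int_X\Phi(e^{-tS}h)\,d\mu\le\int_X\Phi(h)\,d\mu
$$
for $h\in\mE$, and by density for all $h\in L^2$. If $|h|\le1$, the right side is zero, and (a) follows.

\emph{Property} (b). We have
\begin{equation}\label{eq:local}
T_ih=\delta_i(L+\eps)^{-1/2}h,\qquad T_i^*h=\delta_i^*(M_i+\eps)^{-1/2}h
\end{equation}
in the sense of distributions, for every $h\in L^2$. Indeed, the first identity holds for $h=\f_k$ by definition. For $h=\delta_i\f_k$, both sides of the second equal $(\la_k+\eps)^{-1/2}(\la^i_{k_i}-a_i)\f_k$. Both identities extend by density, because convergence in $L^2$ implies convergence in $L^1_{\rm loc}(X,dx)$.

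It remains to use a standard fact: if $u$ and $\pd_{x_i}u$ are locally integrable, then $\pd_{x_i}u=0$ a.e.\ on $\{u=0\}$. (By mollification, $\pd_{x_i}[n^{-1}\arctan(nu)]=(1+n^2u^2)^{-1}\pd_{x_i}u$; now let $n\to\infty$.) Since $p_i$ has no zeros, \eqref{eq:local} shows that this fact applies to $u=(L+\eps)^{-1/2}h$ and to $u=(M_i+\eps)^{-1/2}h$. In each case the corresponding function in \eqref{eq:local} is a combination of $u$ and $\pd_{x_i}u$ with smooth coefficients, so it vanishes a.e.\ on $\{u=0\}$. This gives (b) for the first pair. For the second pair, note that where $({\bf M}+\eps)^{-1/2}{\bf h}$ vanishes, so does each of its components $(M_i+\eps)^{-1/2}h_i$.
\end{proof}

The second fact makes no reference to orthogonal expansions. We prove it in Section \ref{sec:adm}.

\begin{thm}\label{thm:abs}
If $(S,T)$ is admissible and $1<p<2$, then
$$
\|Tf\|_p^p\le\frac2{p-1}\,\|f\|_p^p,\qquad f\in L^2\cap L^p.
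$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1<p<2$ we have $c_p=(2/(p-1))^{1/p}$. By Proposition \ref{prop:adm} and Theorem \ref{thm:abs}, both ${\bf R}_\eps$ and ${\bf R}_\eps^*$ have $L^p$ norm at most $c_p$ in this range. Conjugate exponents have the same $c_p$, so duality gives the bound for ${\bf R}_\eps$ when $p>2$. It also holds for $p=2$, as $c_2\ge1$. Hence
$$
\|{\bf R}_\eps\Pi f\|_p\le c_p\|\Pi f\|_p,\qquad f\in L^2\cap L^p,\quad1<p<\infty.
$$
As $\eps\to0$, we have ${\bf R}_\eps\Pi f\to{\bf R}f$ in $L^2$, by \eqref{eq:norms} and dominated convergence for series. Fatou's lemma along a subsequence converging a.e.\ proves the theorem for $f\in L^2\cap L^p$. The general case follows by density.
\end{proof}

\section{The estimate for admissible pairs}\label{sec:adm}

In this section $(S,T)$ is an admissible pair and $L^2$ stands for $L^2(X;\R^N)$.

\subsection{The decomposition}

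\begin{lema}\label{lem:dec}
Let $f\in L^2$ and $\tau>0$. Then $f=g+Su$, where $g\in L^2$ and $u\in\Dom(S)$ satisfy
\begin{enumerate}
\item[(i)] $|g|\le\tau$ a.e.;
\item[(ii)] $\|g\|_2^2\le\sk fg_{L^2}$;
\item[(iii)] $u=0$ a.e.\ on $\{|g|<\tau\}$.
\end{enumerate}
\end{lema}

\begin{proof}
The set
$$
\mC=\{h\in L^2\colon|h|\le\tau\text{ a.e.},\ \|h\|_2\le\|f\|_2+1\}
$$
is non-empty, convex, closed, and bounded, hence weakly compact. The continuous convex function $h\mapsto\|S^{-1/2}(f-h)\|_2^2$ therefore attains its minimum over $\mC$ at some $g$, and (i) holds. Put $u=S^{-1}(f-g)$. Differentiating along the segment from $g$ to $h$ gives
\begin{equation}\label{eq:vi}
\sk u{g-h}_{L^2}\ge0,\qquad h\in\mC.
\end{equation}
We use this with two choices of $h$.

First take $h=e^{-tS}g$. It lies in $\mC$, by (a) and because $e^{-tS}$ is a contraction on $L^2$. By self-adjointness, \eqref{eq:vi} reads $\sk{u-e^{-tS}u}g_{L^2}\ge0$. Divide by $t$ and let $t\to0$ to get
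$$
\sk{f-g}g_{L^2}=\sk{Su}g_{L^2}\ge0.
$$
This is (ii), and it implies $\|g\|_2\le\|f\|_2$.

Next take $h=g+\theta(\tau-|g|)\,u/(1+|u|)$ with $0<\theta\le1$. Then $|h|\le\tau$ and $\|h\|_2\le\|f\|_2+\theta\tau\|u\|_2$, so $h\in\mC$ for small $\theta$. Now \eqref{eq:vi} reads
$$
\int_X(\tau-|g|)\frac{|u|^2}{1+|u|}\,d\mu\le0.
$$
The integrand is non-negative, and (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:abs}}

Fix $\tau>0$ and take $g,u$ from Lemma \ref{lem:dec}. By (iii) and (b), $Tf=Tg$ a.e.\ on $\{|g|<\tau\}$. On the complement, $|g|=\tau$. Therefore
$$
\min(|Tf|,\tau)^2\le|Tg|^2+|g|^2\qquad\text{a.e.},
$$
and the right side has integral at most $2\|g\|_2^2$. By (ii) and then (i),
$$
\|g\|_2^2\le2\sk fg_{L^2}-\|g\|_2^2=\int_X\big(|f|^2-|f-g|^2\big)\,d\mu\le\int_X\big(|f|^2-(|f|-\tau)_+^2\big)\,d\mu.
$$
Thus, for every $\tau>0$,
\begin{equation}\label{eq:trunc}
\int_X\min(|Tf|,\tau)^2\,d\mu\le2\int_X\big(|f|^2-(|f|-\tau)_+^2\big)\,d\mu.
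\end{equation}
For $y\ge0$ and $1<p<2$, splitting the integrals at $\tau=y$ gives
\begin{align*}
\int_0^\infty\min(y,\tau)^2\,\tau^{p-3}\,d\tau&=\Big(\frac1p+\frac1{2-p}\Big)y^p=\frac{2y^p}{p(2-p)},\\
\int_0^\infty\big(y^2-(y-\tau)_+^2\big)\,\tau^{p-3}\,d\tau&=\Big(\frac2{p-1}-\frac1p+\frac1{2-p}\Big)y^p=\frac1{p-1}\cdot\frac{2y^p}{p(2-p)}.
\end{align*}
Multiply \eqref{eq:trunc} by $\tau^{p-3}$, integrate over $(0,\infty)$, and apply Tonelli's theorem. After cancelling the factor $2/(p(2-p))$ we obtain $\|Tf\|_p^p\le\frac2{p-1}\|f\|_p^p$. \qed

\section{Examples}

Every bound that \cite[Section 5]{Wr} derives from the main theorem there now holds with the constant $c_p$. We describe two cases.

\subsection{Jacobi polynomial expansions}

Let $X_i=(-1,1)$, $p_i=\sqrt{1-x_i^2}$, and $q_i=a_i=0$. Let $\mu_i$ be the probability measure proportional to $(1-x_i)^{\alpha_i}(1+x_i)^{\beta_i}dx_i$. The $\f_k$ are the normalized Jacobi polynomials, $\Pi f=f-\int_Xf\,d\mu$, and
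$$
r=0,\qquad v_i=\frac{\alpha_i+1/2}{1-x_i}+\frac{\beta_i+1/2}{1+x_i}.
$$

\begin{thm}
For $\alpha,\beta\in[-1/2,\infty)^d$ and $1<p<\infty$,
$$
\|{\bf R}f\|_p\le2(p^*-1)\Big\|f-\int_Xf\,d\mu\Big\|_p,\qquad f\in L^p.
$$
\end{thm}

\begin{proof}
Suppose first that all $\alpha_i,\beta_i>-1/2$. Then \eqref{A1} and \eqref{A2p} hold. Both expressions in \eqref{T2} are $O\big((1-x_i)^{\alpha_i+1/2}(1+x_i)^{\beta_i+1/2}\big)$, and integration by parts gives \eqref{T1}. The space $\mD$ consists of all polynomials and $\mD_i=\sqrt{1-x_i^2}\,\mD$, so \eqref{T3} follows from the Weierstrass theorem. Thus Theorem \ref{thm:main} applies. For a fixed polynomial $f$, both sides of the inequality are continuous in $(\alpha,\beta)$. This and density cover the remaining parameters.
\end{proof}

\subsection{Laguerre function expansions of Hermite type}

Let $X_i=(0,\infty)$, $p_i=w_i=1$, $q_i=x_i-(\alpha_i+1/2)/x_i$, and $a_i=2\alpha_i+2$, with $\alpha\in(1/2,\infty)^d$. Then $\Pi=I$ and
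$$
r=|x|^2+\sum_{i=1}^d\frac{\alpha_i^2-1/4}{x_i^2}\ge0,\qquad v_i=2+\frac{2\alpha_i+1}{x_i^2}\ge0.
$$
For the technical hypotheses see \cite[Section 5.5]{Wr}. The estimate obtained there has $K=\max_i(\alpha_i+1/2)/(\alpha_i-1/2)$, so it deteriorates as some $\alpha_i$ approaches $1/2$. Theorem \ref{thm:main} gives $\|{\bf R}f\|_p\le2(p^*-1)\|f\|_p$ uniformly in $\alpha\in(1/2,\infty)^d$.

\end{document}
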